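\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\st}{\mathrm{st}}

\title{Monadic Decomposability of Deterministic Pushdown Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation over words is monadic decomposable, or recognizable, if it is a finite union of products of regular languages. Two classical theorems say that this property is decidable for deterministic automata with one tape and a stack, and for deterministic automata with several tapes and no stack. The published upper bounds are doubly exponential time and $\mathsf{coNEXPTIME}$, respectively. We show that the problem remains decidable for automata that have both a stack and several tapes. Moreover, it is in $\PSPACE$, even when the number of tapes is part of the input. The proof replaces the usual pumping arguments by one nilpotency criterion for matrices over a division ring. We apply it first to the stack and then to each tape.
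\end{abstract}

\section{Introduction}
\label{sec:intro}

An automaton with several input tapes can tie the contents of these tapes to one another. The monadic decomposability problem asks whether it really does so, or whether its relation can be described by regular conditions on the individual tapes. The question matters in practice because such a description can be handled by standard methods for finite automata. For example, effective decomposability is one of the conditions under which the string constraints of Chen \emph{et al.}~\cite{CHLRW} are decidable.

For nondeterministic multi-tape automata the problem is undecidable~\cite{FR}. For \emph{regular relations}, where all heads move together, Barcel\'o, Hong, Le, Lin and Niskanen~\cite{BHLLN} proved it $\mathsf{NLOGSPACE}$-complete for DFA and $\PSPACE$-complete for NFA. They also drew attention to the large complexity gaps for deterministic automata whose heads move independently. Their method does not reach this case, since it relies on closure under first-order operations.

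The deterministic case has been studied along two lines. The first concerns one tape and a stack, where monadic decomposability just means regularity. Stearns~\cite{Stearns} proved decidability, and Valiant~\cite{Valiant} obtained a doubly exponential time bound, which G\"oller and Parys~\cite{GP} extended to weak bisimulation finiteness.

The second line concerns $n$ tapes and no stack, that is, \emph{deterministic rational relations}. For $n=2$ it reduces to the first line, by pushing one component onto the stack. For general $n$, decidability is due to Carton, Choffrut and Grigorieff~\cite{CCG}. Bergstr\"a{\ss}er and Ganardi~\cite{BG} showed that the problem is in $\mathsf{PTIME}$ for $n=2$, in randomized exponential time for fixed $n$, and in $\mathsf{coNEXPTIME}$ when $n$ is part of the input.

We study the model that contains both: deterministic automata with $n$ tapes and a stack. One such automaton accepts the pairs $(u\#\mathsf{rev}(u),v)$ in which $v$ is a scattered subword of $u$. Here the reduction to one tape is unavailable even for $n=2$, because the stack is already in use. We know of no earlier decidability result for this model when $n\ge2$.

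\paragraph*{Contributions}
Our main result is the following.

\begin{theorem}\label{thm:main}
Given a deterministic $n$-tape pushdown automaton, with $n$ part of the input, one can decide in $\PSPACE$ whether its relation is monadic decomposable.
\end{theorem}

The bound for the combined model is thus lower than the published bound for either of its two special cases. Without a stack we obtain a sharper statement, which gives polylogarithmic space for every fixed arity.

\begin{theorem}\label{thm:finite}
For deterministic $n$-tape finite automata of size $s$, monadic decomposability is decidable in space polynomial in $n$ and $\log s$.
\end{theorem}

We do not prove a matching lower bound. Section~\ref{sec:hardness} records the known $\mathsf{PTIME}$-hardness and an obstacle to improving Theorem~\ref{thm:main}.

The proofs in \cite{Stearns,Valiant,CCG} shorten a long stack, or a long input word, by deleting a segment whose silent behaviour can be pumped. A word may have to be exponentially long before such a segment appears. Instead, we replace a word by a \emph{linear combination} of shorter words. This is possible already at polynomial length.

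To see how, view relations as power series. Pushing a symbol multiplies a vector $v$ of $k$ series by a matrix of series, and so does consuming a letter of one tape. The constant term of this matrix describes the silent behaviour. Let $J$ consist of the linear combinations of words whose silent behaviours cancel. We show that the orbit of $v$ spans a finite-dimensional space exactly when every product of $k$ elements of $J$ annihilates $v$ (Proposition~\ref{prop:orbit}). For the equality relation, for instance, consuming $a$ on the first tape multiplies the series of the relation by the pair $(\varepsilon,a)$. So $a\in J$, but no power of $a$ gives zero.

In Section~\ref{sec:rational} we turn this criterion into a single zero test for a weighted multi-tape automaton, and carry out the test in small space. In Section~\ref{sec:pushdown} we use the criterion again to replace the stack by a weighted automaton of singly exponential size.

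Several tools come from earlier work. Division rings were brought to multi-tape automata by Harju and Karhum\"aki~\cite{HK}; see also Worrell~\cite{Worrell}. Arvind \emph{et al.}~\cite{ACDM} used hitting sets for branching programs to test such automata for zero. Our zero test follows that idea, with the substitution of Gurjar, Korwar and Saxena~\cite{GKS}.

\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be a finite alphabet and let $\Sigma_n=\Sigma\times\{1,\dots,n\}$. We call $(a,i)$ a letter \emph{on tape $i$}. For $w\in\Sigma_n^*$, let $\overline w\in(\Sigma^*)^n$ be the tuple whose $i$-th component lists the letters of $w$ on tape $i$. Tuples are concatenated componentwise.

A deterministic pushdown automaton (DPDA) has a set $Q$ of states and a stack alphabet $\Gamma$. Configurations are written $q\eta\in Q\Gamma^*$, with the top of the stack on the left. A \emph{mode} is an element of $Q\Gamma$, and the initial configuration is a mode $m_0$. A mode either has one $\varepsilon$-move and no other move, or it is a \emph{reading mode}, with no $\varepsilon$-move and at most one move for each letter.

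\begin{definition}
A \emph{deterministic $n$-tape pushdown automaton} is a DPDA $\A$ over $\Sigma_n$ in which all moves of any one reading mode read from the same tape. Its relation is $R(\A)=\{\overline w\mid w\in L(\A)\}$. If $\A$ has no stack, it is a \emph{deterministic $n$-tape finite automaton}.
\end{definition}

We assume that $n$ is at most the size of $\A$. Endmarkers are treated as in \cite{BG}: to present a relation with their help, one gives an automaton for the relation obtained by appending $\dashv$ to all components. Appending $\dashv$ does not affect monadic decomposability.

The language $L=L(\A)$ has the following property.
\begin{equation}\tag{T}\label{eq:T}
\text{If $ua$ and $ub$ are prefixes of words in $L$, then $a$ and $b$ are on the same tape.}
\end{equation}
Our upper bounds use the restriction on reading modes only through \eqref{eq:T}, so we may replace $\A$ by any DPDA for $L$. By the standard polynomial-time normalization (cf.~\cite{JS}), we assume the following.
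\begin{itemize}
\item Every $\varepsilon$-move pops the top symbol.
\item Every other move replaces the top symbol by at most two symbols.
\item A word is accepted if, after reading it and making all possible $\varepsilon$-moves, $\A$ is in one of a given set of \emph{accepting} reading modes. A configuration with empty stack accepts nothing.
\end{itemize}

\paragraph*{Series}
Let $S$ be the ring of formal sums $f=\sum_x f(x)\,x$, where $x$ ranges over $(\Sigma^*)^n$ and $f(x)\in\Q$, with the product induced by concatenation. We identify a relation with its characteristic series. The \emph{order} of $f$ is the least total length of a tuple with nonzero coefficient, and the order of $0$ is $\infty$. The \emph{constant term} is the coefficient of the empty tuple. For a square matrix $X$ over $S$ with zero constant term, let $X^*=\sum_{j\ge0}X^j$.

The \emph{residual} $x^{-1}f$ is the series $y\mapsto f(xy)$. For $u\in\Sigma^*$, we write $\partial^i_uf$ for the residual by the tuple that has $u$ in position $i$ and is empty elsewhere. Spans and dimensions are over $\Q$ unless stated otherwise. The next lemma is a linear form of a known characterization \cite{CCG,BG}.

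\begin{lemma}\label{lem:char}
A relation $R$ is monadic decomposable iff, for each $i$, the series $\partial^i_uR$ with $u\in\Sigma^*$ span a finite-dimensional space. In this case $R$ has finitely many residuals, and all of them are monadic decomposable.
\end{lemma}
\begin{proof}
A residual of a finite union of products of regular languages is obtained by taking a residual of each factor. This proves necessity and the last sentence.

Conversely, a space of series of dimension $d$ contains at most $2^d$ relations, because restriction to $d$ suitable coefficients is injective on it. Hence, for each $i$, the condition $\partial^i_uR=\partial^i_{u'}R$ defines a right congruence of finite index on $\Sigma^*$. Its classes are regular. Replacing the $i$-th component of a tuple by a congruent word preserves membership in $R$. So $R$ is a union of products of classes.
\end{proof}

For a configuration $c$, let $\sem c\in S$ be the sum of $\overline w$ over the words $w$ accepted from $c$.

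\begin{lemma}\label{lem:residual}
We have $\sem{m_0}=R(\A)$. If $c$ is reachable from $m_0$, then $\sem c$ is zero or a residual of $R(\A)$.
\end{lemma}
\begin{proof}
Let $u$ be a prefix of a word in $L$, let $w\in L$, and suppose that $\overline u$ is a componentwise prefix of $\overline w$. We claim that $u$ is a prefix of $w$. Otherwise, since $|u|\le|w|$, the two words begin with $za$ and $zb$ for distinct letters $a,b$. By \eqref{eq:T}, these letters are on the same tape. Each is therefore the letter that follows $\overline z$ on that tape in $\overline w$, a contradiction.

The claim shows that $w\mapsto\overline w$ is injective on $L$, so $\sem{m_0}=R(\A)$. If $c$ is reached by $u$ and accepts some word, the claim also gives $\sem c=\overline u^{\,-1}R(\A)$.
\end{proof}

A \emph{weighted $n$-tape automaton} with $N$ states consists of matrices $T_a\in\Q^{N\times N}$ for $a\in\Sigma_n$ and a column $\beta\in\Q^N$. Its \emph{behaviour} is the unique $F\in S^N$ with
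\[
F=\beta+\sum_{a\in\Sigma_n}\overline a\,T_aF .
\]
Its size is the length of its binary description.

We use three known facts. The first follows from the Malcev--Neumann construction \cite{Neumann}, applied to a direct product of free groups ordered so that all generators are positive; see \cite{HK}.

\begin{fact}\label{fact:division}
The ring $S$ embeds in a division ring $\D$.
\end{fact}

\begin{fact}[\cite{GKS}]\label{fact:gks}
Let $K$ be a field of characteristic zero. If $P\in K[x,y]$ is nonzero and has the form $\sum_{r=1}^{W}p_r(x)q_r(y)$, then $P(t^W,t^W+t^{W-1})\ne0$.
\end{fact}

\begin{fact}[see \cite{Cook}]\label{fact:nc}
Iterated sums and products, inverses, and characteristic polynomials of rational matrices are computable in space polylogarithmic in the length of the input.
\end{fact}

As usual, space-bounded computations are composed by recomputing bits of intermediate results when they are needed.

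\section{Hardness of deciding monadic decomposability of pushdown relations}
\label{sec:hardness}

The following variant of a reduction from \cite{FG,BG} shows that any algorithm for our problem also solves an equivalence problem.

\begin{lemma}\label{lem:hard}
Let $\A_1,\A_2$ be deterministic $n$-tape pushdown automata such that $R(\A_1)$ is monadic decomposable. One can construct in logarithmic space a deterministic $(n+2)$-tape pushdown automaton whose relation is monadic decomposable iff $R(\A_1)=R(\A_2)$.
\end{lemma}
\begin{proof}
The new automaton reads $a^i{\dashv}$ and $a^j{\dashv}$ from the two new tapes, alternating between them for as long as possible. It then runs $\A_1$ if $i=j$, and $\A_2$ otherwise. If the two relations are equal, it accepts $a^*{\dashv}\times a^*{\dashv}\times R(\A_1)$. If they differ on a tuple $x$, then membership of $(a^i{\dashv},a^j{\dashv},x)$ determines whether $i=j$. So the residuals by the words $a^i$ on the first tape are distinct, and Lemma~\ref{lem:char} applies.
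\end{proof}

Taking $R(\A_1)=\emptyset$ recovers $\mathsf{PTIME}$-hardness from the emptiness problem for DPDA. The lemma also covers the equality of trees given by non-linear straight-line context-free tree grammars, because the labelled paths of such a tree form a finite language with a DPDA of polynomial size. The best upper bound that we know for this equality problem is $\PSPACE$~\cite{BLM}. An improvement of Theorem~\ref{thm:main} would improve that bound too.

\section{Deciding monadic decomposability of rational relations}
\label{sec:rational}

This section deals with the tapes. We work with weighted automata, since these are what remains once the stack has been removed.

\begin{lemma}\label{lem:tape}
Given a weighted $n$-tape automaton of size $s$ with behaviour $F$, and a tape $i$, one can decide in space polynomial in $n$ and $\log s$ whether the vectors $\partial^i_uF$ with $u\in\Sigma^*$ span a finite-dimensional space.
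\end{lemma}

We first establish the algebraic criterion. Let $\Q\langle\Delta\rangle$ be the algebra of finite linear combinations of words over a finite alphabet $\Delta$. Fix a morphism of $\Q$-algebras $\mu:\Q\langle\Delta\rangle\to S^{k\times k}$. Taking constant terms gives a morphism $\mu_0:\Q\langle\Delta\rangle\to\Q^{k\times k}$. Its kernel is a two-sided ideal, which we denote by $J$.

\begin{lemma}\label{lem:short}
For every $w\in\Delta^*$ of length $k^3$ there are $g_1,\dots,g_k\in J$ such that
\[
g_1\cdots g_k=w-\rho(w),
\]
where $\rho(w)$ is a linear combination of shorter words. The $g_j$ are computable in polynomial time from $w$ and the matrices $\mu_0(a)$, $a\in\Delta$.
\end{lemma}
\begin{proof}
Cut $w$ into $k$ blocks of length $k^2$. The $j$-th block has $k^2+1$ prefixes, so it can be written as $uu'$ with $\mu_0(u)=\sum_z\lambda_z\mu_0(z)$, where $z$ ranges over the proper prefixes of $u$. Put $g_j=(u-\sum_z\lambda_zz)u'$. This element lies in $J$ and differs from the block by a combination of shorter words.
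\end{proof}

\begin{proposition}\label{prop:orbit}
For a column $v\in S^k$, the following are equivalent.
\begin{enumerate}
\item The vectors $\mu(w)v$ with $w\in\Delta^*$ span a finite-dimensional space.
\item $\mu(g_1\cdots g_k)v=0$ for all $g_1,\dots,g_k\in J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (2). Then $\mu(zw)v=\mu(z\rho(w))v$ for all words $z,w$ with $|w|=k^3$. By induction on length, the words shorter than $k^3$ already span the space in (1).

Assume (1). Let $E_0$ be the space in (1), and for $j\ge1$ let $E_j$ be the span of the vectors $\mu(g_1\cdots g_j)v$ with all factors in $J$. Since $J$ is an ideal,
\[
E_{j+1}=\sum_{g\in J}\mu(g)E_j\subseteq E_j .
\]
All entries of vectors in $E_j$ have order at least $j$, so $\bigcap_jE_j=0$. As $E_0$ is finite-dimensional, some $E_j$ is zero.

To bound this index, we change the scalars. Let $U_j$ be the span of $E_j$ in the \emph{right} $\D$-vector space $\D^k$. Left multiplication by a matrix is right $\D$-linear, so
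\[
U_{j+1}=\sum_{g\in J}\mu(g)U_j\subseteq U_j .
\]
If $U_{j+1}=U_j$, then the chain is constant from $j$ on, and hence $U_j=0$. The dimension over $\D$ therefore drops at every step until it is zero. It starts at no more than $k$, so $U_k=0$.
\end{proof}

The second ingredient is a zero test in small space.

\begin{lemma}\label{lem:zero}
Given a weighted $n$-tape automaton with behaviour $F$ and a rational row vector $\alpha$, of total size $s$, one can decide whether $\alpha F=0$ in space polynomial in $n$ and $\log s$.
\end{lemma}
\begin{proof}
Let $N$ be the number of states, $f=\alpha F$, and $X=\sum_a\overline a\,T_a$. The part of $f$ of total length $j$ is $\alpha X^j\beta$. The right $\D$-spans of $\beta,X\beta,\dots,X^j\beta$ increase with $j$ and remain constant once two consecutive ones agree. So the vectors with $j<N$ span all the others. Consequently, if $f\neq0$, then $f$ has order less than $N$. This is the argument of \cite{HK}.

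We may therefore enumerate all $(\ell_1,\dots,\ell_n)$ with sum less than $N$, and test the coefficients of tuples with these component lengths. Identify $\Sigma$ with $\{0,\dots,|\Sigma|-1\}$, and write $w_i[j]$ for the $j$-th letter of $w_i$. These coefficients vanish iff the commutative polynomial
\[
P=\sum_{|w_1|=\ell_1,\dots,|w_n|=\ell_n} f(w_1,\dots,w_n)\prod_{i=1}^n\prod_{j=1}^{\ell_i}x_{i,j}^{\,w_i[j]}
\]
is zero. Let $r=\lceil\log_2N\rceil$, and add unused variables so that each tape has $2^r$ of them. Put $W=N^n$.

For each $i$ and $j$, we claim that $P$ is a sum of $W$ products $P'P''$, where $P'$ contains no $x_{i,j'}$ with $j'>j$ and $P''$ contains no $x_{i,j'}$ with $j'\le j$. This is clear for $j\ge\ell_i$. For $1\le j<\ell_i$, expand $P$ as a sum over runs and split each run just after the $j$-th letter on tape $i$. Group the runs by the state and the positions of the other $n-1$ heads at that moment. There are at most $N\cdot N^{n-1}$ groups, and each contributes one product.

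Now regard $P$ as a polynomial in two adjacent variables $x_{i,j},x_{i,j+1}$, over the field of rational functions in all the others. By Fact~\ref{fact:gks}, replacing this pair by $(t^W,t^W+t^{W-1})$, with $t$ fresh, keeps a nonzero $P$ nonzero. Let $t$ take the place of the pair in the list of variables of tape $i$. The decompositions into $W$ products survive at all remaining cuts, on this tape and on the others. We can thus repeat the step.

On each tape, merge the variables in pairs for $r$ rounds. The result is a polynomial $\widetilde P(t_1,\dots,t_n)$ that is zero iff $P$ is. Each $x_{i,j}$ has been replaced by an explicit composition of $r$ polynomials of degree $W$, applied to $t_i$. So $\widetilde P$ has degree at most $d=|\Sigma|NW^r$, and it suffices to evaluate it on $\{0,\dots,d\}^n$.

Each value is obtained from a product of fewer than $N$ rational matrices. Their rows and columns are indexed by a state and $n$ head positions. Reading $a$ at position $j$ of tape $i$ has the weight given by $T_{(a,i)}$, multiplied by the value of $x_{i,j}^{\,a}$. The number $d$, the dimensions of these matrices, and the bit lengths of their entries are all at most $2^{\mathrm{poly}(n,\log s)}$. Fact~\ref{fact:nc} gives the space bound.
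\end{proof}

It remains to express the infinitely many conditions of Proposition~\ref{prop:orbit}(2) by one zero test. We do so with an extra tape that names the factors $g_1,\dots,g_k$.

\begin{proof}[Proof of Lemma~\ref{lem:tape}]
Let $N$ be the number of states. For $a\in\Sigma$, abbreviate $T_{(a,i)}$ to $T_a$, and extend this notation multiplicatively to words. Put
\[
C=\Big(\sum_{b\text{ not on tape }i}\overline b\,T_b\Big)^{*}
\qquad\text{and}\qquad \mu(a)=CT_a .
\]
Letters on tape $i$ commute with the entries of $C$, so
\[
F=C\beta+\sum_{a\in\Sigma}\overline{(a,i)}\,\mu(a)F .
\]
Hence $\partial^i_aF=\mu(a)F$. Since $\partial^i_a$ commutes with left multiplication by a series that does not involve tape $i$, induction gives $\partial^i_uF=\mu(u)F$ for every word $u$. We can therefore apply Proposition~\ref{prop:orbit} with $\Delta=\Sigma$, $k=N$ and $v=F$. Note that $\mu_0(u)=T_u$.

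\emph{A spanning set for $J$.} Let $\ell=N^2$, and let $t_u\in\Q^\ell$ list the entries of $T_u$. By the prefix argument of Lemma~\ref{lem:short}, the vectors $t_u$ with $|u|<\ell$ span all the $t_w$. Their span is the range of the symmetric matrix
\[
G=\sum_{|u|<\ell}t_ut_u^{\mathsf T}.
\]
The entries of $G$ are those of $\sum_{j<\ell}(\sum_aT_a\otimes T_a)^j$, rearranged. Write the characteristic polynomial of $G$ as $x^e(c_0+c_1x+c_2x^2+\cdots)$ with $c_0\ne0$, and let
\[
G^-=-(c_1I+c_2G+\cdots)/c_0 .
\]
As $G$ is diagonalizable, $GG^-$ is the identity on its range. By Fact~\ref{fact:nc}, we can compute $G^-$ in polylogarithmic space. For $w\in\Sigma^*$, define
\[
g_w=w-\sum_{|u|<\ell}(t_u^{\mathsf T}G^-t_w)\,u .
\]
The entries of $\mu_0(g_w)$ form the vector $t_w-GG^-t_w=0$, so $g_w\in J$. Conversely, if $g=\sum_w\lambda_ww$ lies in $J$, then $\sum_w\lambda_wt_w=0$, and so $g=\sum_w\lambda_wg_w$. Thus the $g_w$ span $J$.

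\emph{One series for all products.} Add a tape with alphabet $\Sigma\cup\{\#\}$, and write $w'$ for the word $w$ placed on that tape. Let
\[
H=\sum_{w\in\Sigma^*}(w\#)'\,\mu(g_w).
\]
The new letters commute with the old series, so
\[
H^NF=\sum_{w_1,\dots,w_N}(w_1\#\cdots w_N\#)'\;\mu(g_{w_1}\cdots g_{w_N})F .
\]
Distinct summands have distinct words on the new tape. By multilinearity, condition (2) of Proposition~\ref{prop:orbit} is equivalent to $H^NF=0$.

\emph{An automaton for this series.} With $p,q$ ranging over the $\ell$ coordinates, we have
\[
H=\Big(\sum_a a'\mu(a)\Big)^{*}\#'
-\sum_{p,q}G^-_{pq}\Big(\sum_{w}t_w(q)\,w'\Big)\#'\Big(\sum_{|u|<\ell}t_u(p)\,\mu(u)\Big).
\]
The sum over $w$ is an entry of $(\sum_aa'T_a)^*$. The sum over $u$ is an $N\times N$ block of $\sum_{j<\ell}(\sum_aT_a\otimes\mu(a))^j$, and
\[
T_a\otimes\mu(a)=\Big(\sum_{b\text{ not on tape }i}\overline b\,(I\otimes T_b)\Big)^{*}(T_a\otimes T_a).
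\]
So $H^NF$ is given by an expression of polynomial length, built from letters and rational matrices of polynomial size by sums, products and stars.

Parallel composition, serial composition and feedback turn this expression into a weighted $(n+1)$-tape automaton of polynomial size with $\varepsilon$-transitions. Every pass through a starred expression reads a letter, so there are no $\varepsilon$-cycles. One matrix inversion therefore removes the $\varepsilon$-transitions. The construction takes polylogarithmic space, and we finish by applying Lemma~\ref{lem:zero} to each entry of $H^NF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Remove the unreachable states, and regard the automaton as a weighted automaton with behaviour $F$. By Lemma~\ref{lem:residual}, the relation $R$ is an entry of $F$, and every nonzero entry is a residual of $R$. By Lemma~\ref{lem:char}, $R$ is monadic decomposable iff all entries of $F$ are. By the same lemma, this holds iff the test of Lemma~\ref{lem:tape} succeeds for every tape.
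\end{proof}

\section{Deciding monadic decomposability of pushdown relations}
\label{sec:pushdown}

We now remove the stack.

\begin{lemma}\label{lem:stack}
There is a polynomial-space algorithm which, given a deterministic $n$-tape pushdown automaton with relation $R$, does one of the following.
\begin{enumerate}
\item It reports, correctly, that $R$ is not monadic decomposable.
\item It outputs a weighted $n$-tape automaton $\B$ of singly exponential size, whose behaviour has $R$ as a designated entry and consists of residuals of $R$ and zeros.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:stack}. In the second case, as in the proof of Theorem~\ref{thm:finite}, $R$ is monadic decomposable iff $\B$ passes the test of Lemma~\ref{lem:tape} on every tape. The logarithm of the size of $\B$ is polynomial in the input size, so these tests take polynomial space.
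\end{proof}

To prove Lemma~\ref{lem:stack}, we want to apply Proposition~\ref{prop:orbit} to stack contents. Only reachable configurations are constrained by $R$, so we first annotate stacks with a proof of reachability.

For a mode $m$, let $\Top(m)$ be the set of configurations of stack height at most one that are reachable from $m$. It consists of modes and of states, the latter standing for configurations with empty stack. An \emph{edge} is a triple $(m',Z,m)$, with $m,m'$ modes and $Z\in\Gamma$, such that $m'Z$ is reachable from $m$. The sets $\Top(m)$ and the set $\Delta$ of edges are computable in polynomial time by pushdown reachability~\cite{BEM}.

A \emph{context for $m$} is a word over $\Delta$ of the form
\[
p=(m_j,Z_j,m_{j-1})\cdots(m_1,Z_1,m_0),\qquad m_j=m .
\]
The empty word is a context for $m_0$ only. Let $\st(p)=Z_j\cdots Z_1$. If $p$ is a context for $m$ and $c\in\Top(m)$, then $c\,\st(p)$ is reachable from $m_0$.

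For a configuration $c$ and a state $q$, let $M_{c,q}$ be the sum of $\overline w$ over the words $w$ that lead from $c$ to $q$ with empty stack. Splitting a run at the first moment when the stack is reduced to $\eta$, if there is one, gives
\begin{equation}\label{eq:split}
\sem{c\eta}=\sem c+\sum_{q\in Q}M_{c,q}\sem{q\eta}.
\end{equation}
If $c\in\Top(m)$, then only states in $\Top(m)$ contribute to the sum.

Consider the coordinates $(m,q)$, where $m$ is a mode and $q\in(\Top(m)\cap Q)\cup\{*\}$. Their number $k$ is polynomial. Call a context \emph{short} if its length is less than $k^3$.

\begin{lemma}\label{lem:reduce}
For every context $p$ for $m$ of length $k^3$, one can compute in polynomial space a combination $\pi(p)=\sum_z\lambda_zz$ of short contexts for $m$, with $\sum_z\lambda_z=1$, that has the following property. If $R$ is monadic decomposable, then
\[
\sem{c\,\st(p)}=\sum_z\lambda_z\sem{c\,\st(z)}\qquad\text{for all }c\in\Top(m).
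\]
\end{lemma}
\begin{proof}
For an edge $e=(m',Z,m)$, define $\mu(e)\in S^{k\times k}$ by
\[
\mu(e)_{(m',q'),(m,q)}=M_{q'Z,q},\qquad
\mu(e)_{(m',q'),(m,*)}=\sem{q'Z},\qquad
\mu(e)_{(m',*),(m,*)}=1,
\]
for states $q'\in\Top(m')$ and $q\in\Top(m)$. All other entries are zero. The constant terms of these entries can be read off the $\varepsilon$-moves and the accepting modes. Let $v$ be the unit vector at $(m_0,*)$.

For such an edge, $q'\in\Top(m')$ implies $q'Z\in\Top(m)$. Induction on the length of $w\in\Delta^*$, using \eqref{eq:split}, now gives the following description of $\mu(w)v$. If $w$ is a context for $m$, then the entry at $(m,q)$ is $\sem{q\,\st(w)}$ and the entry at $(m,*)$ is $1$. If $w$ is not a context for $m$, these entries are zero.

Take $g_1\cdots g_k=p-\rho(p)$ from Lemma~\ref{lem:short}. Obtain $\pi(p)$ from $\rho(p)$ by dropping all words that are not contexts for $m$. Each coefficient can be computed in polynomial space by expanding the product.

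The vector $\mu(p-\rho(p))v$ has zero constant term, and its entry at $(m,*)$ is $1-\sum_z\lambda_z$. So the coefficients sum to $1$, with no assumption on $R$.

If $R$ is monadic decomposable, then Lemmas~\ref{lem:char} and~\ref{lem:residual} show that there are only finitely many vectors $\mu(w)v$. By Proposition~\ref{prop:orbit}, $\mu(p-\rho(p))v=0$. The entries at $(m,q)$ give the required identity when $c$ is a state. For a mode $c$, it follows from \eqref{eq:split} and $\sum_z\lambda_z=1$.
\end{proof}

The identities in Lemma~\ref{lem:reduce} involve pushdown configurations, so Lemma~\ref{lem:zero} cannot test them directly. We build a weighted automaton as though they were true, and then check that it is consistent with popping.

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
If $m_0$ has an $\varepsilon$-move, then $R$ is empty and the claim is trivial. So assume that $m_0$ is a reading mode.

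Introduce an unknown $x(c,p)$ over $S$ for each mode $m$, context $p$ for $m$, and $c\in\Top(m)$. Each unknown has one of the following equations, where $q$ denotes a state:
\begin{align}
x(q,\varepsilon)&=0, \label{eq:empty}\\
x(q,ep)&=x(qZ,p) &&\text{if } e=(m',Z,m), \label{eq:pop}\\
x(c,p)&=x(q,p) &&\text{if $c$ has an $\varepsilon$-move to $q$}, \label{eq:eps}\\
x(c,p)&=o_c+\sum_{a}\overline a\,y_a &&\text{if $c$ is a reading mode}. \label{eq:read}
\end{align}
In \eqref{eq:read}, $o_c$ is $1$ if $c$ is accepting and $0$ otherwise, and the sum ranges over the moves of $c$. If the move on $a$ leads to $c'$ of height at most one, then $y_a=x(c',p)$. If it leads to $m'Z$ and $p$ is a context for $m$, then $e=(m',Z,m)$ is an edge and $y_a=x(m',ep)$.

The assignment $x(c,p)=\sem{c\,\st(p)}$ solves this system, and it is the only solution. Indeed, \eqref{eq:empty}--\eqref{eq:eps} rewrite each unknown, in finitely many steps, to $0$ or to an unknown with a reading mode. Then \eqref{eq:read} shows by induction that the difference of two solutions has order at least $j$, for every $j$.

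\emph{The automaton.} Put $\pi(p)=p$ for short $p$. Extend $\pi$, and the second argument of $x$, linearly to combinations of contexts for the same mode. Keep only the unknowns with short contexts and their equations, and replace $x(m',ep)$ in \eqref{eq:read} by $x(m',\pi(ep))$. This finite system again has a unique solution, which we denote by $B(c,p)$.

Eliminating \eqref{eq:empty}--\eqref{eq:eps} turns it into a weighted $n$-tape automaton $\B$, whose states are the pairs $(c,p)$ with $c$ a reading mode and $p$ short. States have polynomial length, and the weights are computable in polynomial space. So $\B$ has singly exponential size.

\emph{The test.} For each context $ep$ of length $k^3$, with $e=(m',Z,m)$, and each state $q\in\Top(m')$, we check that
\begin{equation}\label{eq:test}
B(q,\pi(ep))=B(qZ,p).
\end{equation}
The difference of the two sides is an explicit linear combination of entries of the behaviour of $\B$. By Lemma~\ref{lem:zero}, all these checks can be made in polynomial space. If one fails, we report that $R$ is not monadic decomposable. Otherwise we output $\B$.

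\emph{Correctness of a negative report.} Suppose that $R$ is monadic decomposable. By Lemma~\ref{lem:reduce}, the series $\sem{c\,\st(p)}$ solve the finite system, so they equal $B(c,p)$. By the same lemma, both sides of \eqref{eq:test} equal $\sem{qZ\,\st(p)}$. Hence no check fails.

\emph{Correctness of the output.} Suppose that all checks succeed. Then \eqref{eq:test} holds whenever $p$ is short: either $ep$ has length $k^3$ and we have checked it, or $ep$ is short and it is equation \eqref{eq:pop} of the finite system. Reduce arbitrary contexts from the bottom up, by setting
\[
\nu(\varepsilon)=\varepsilon,\qquad \nu(ep)=\pi(e\,\nu(p)).
\]
If $p$ is a context for $m$, then $\nu(p)$ is a combination of short contexts for $m$ whose coefficients sum to $1$. If $p$ is short, then $\nu(p)=p$.

We claim that $x(c,p)=B(c,\nu(p))$ solves the infinite system. Equation \eqref{eq:empty} is immediate, and \eqref{eq:eps} follows by linearity. Write $\nu(p)=\sum_z\lambda_zz$. For \eqref{eq:pop}, we have
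\[
B(q,\nu(ep))=\sum_z\lambda_zB(q,\pi(ez))=\sum_z\lambda_zB(qZ,z)=B(qZ,\nu(p)).
\]
For \eqref{eq:read}, add up the equations of the finite system for $B(c,z)$, with weights $\lambda_z$. The constant term remains $o_c$, since the weights sum to $1$. A move to $c'$ of height at most one contributes $B(c',\nu(p))$. A move to $m'Z$ contributes $\sum_z\lambda_zB(m',\pi(ez))=B(m',\nu(ep))$. This proves the claim.

By uniqueness, $B(c,p)=\sem{c\,\st(p)}$ for all short $p$. Lemma~\ref{lem:residual} shows that each of these series is zero or a residual of $R$, and that $B(m_0,\varepsilon)=R$.
\end{proof}

The proof has two further consequences.

\begin{corollary}\label{cor:equiv}
Let $\A_1,\A_2$ be deterministic $n$-tape pushdown automata such that $R(\A_1)$ is monadic decomposable. Then $R(\A_1)$ is computed by a weighted $n$-tape automaton of singly exponential size, and one can decide in $\PSPACE$ whether $R(\A_1)=R(\A_2)$.
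\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:stack} to both automata. For $\A_1$ it outputs a weighted automaton. If it gives a negative report for $\A_2$, the relations differ. Otherwise, apply Lemma~\ref{lem:zero} to the difference of the designated entries in the disjoint union of the two outputs.
\end{proof}

\section{Concluding Remarks}
\label{sec:conc}

The stack of a deterministic automaton and each of its tapes obey the same finiteness criterion, Proposition~\ref{prop:orbit}. This gives a common proof of the decidability theorems of Stearns and of Carton, Choffrut and Grigorieff. It also extends them to automata with both features, within polynomial space.

\smallskip
\noindent
\textbf{Limitations and future work.}
We have not determined the exact complexity, which lies between $\mathsf{PTIME}$ and $\PSPACE$. By Lemma~\ref{lem:hard}, a faster algorithm would have to compare finite relations faster, already for one tape.

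We also do not settle the equivalence problem for this model. Corollary~\ref{cor:equiv} needs one of the two relations to be monadic decomposable. We do not know whether equivalence is decidable without this assumption. A positive answer would contain both the theorem of Harju and Karhum\"aki~\cite{HK} and that of S\'enizergues~\cite{Senizergues}.

\end{document}
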